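\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\vx{\vec{x}}
\def\vz{\vec{z}}
\def\vq{\vec{q}}
\def\cX{\mathcal{X}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\ut{u^{\rm tot}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Convergence of the factorization method\\ with propagating modes in a waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a single frequency, a distant array in a terminating acoustic waveguide
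measures a finite matrix, indexed by the propagating modes. We prove that the
factorization method applied to this matrix converges, as the wavenumber $k$
grows, to smooth sound soft obstacles in two and three dimensions. The
obstacles may have several components, and cavities that no ray enters. The
error in the Hausdorff distance is $O(k^{-1}\log k)$, and it is far below the
wavelength for obstacles of wavelength size. The result holds for almost every
member of any family of parallel obstacles, at all wavenumbers outside a set of
finite measure. It requires the waveguide to be wider than the obstacle by a
factor that is independent of the frequency. We show in two dimensions that
this requirement cannot be dropped, even for convex obstacles. We also show
that with subexponentially small regularization the method recovers a strictly
larger set, the visual hull of the obstacle.
\end{abstract}

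\section{Introduction}
The factorization method \cite{Kirsch,KG} decides whether a point belongs to a
scatterer by testing the convergence of a Picard series, formed with the
spectral data of the far field operator. Its appeal is that this test is exact
and needs only one frequency. Migration is simpler and more robust, but it
comes with no such characterization.

In a waveguide, all but finitely many modes die out before they reach a distant
array. The exact characterizations known for the linear sampling, factorization
and monotonicity methods \cite{BL08,AGL,BL12,BM,AGZ} use the whole near field
operator, evanescent modes included. Computations with remote data use instead
its projection on the propagating modes. Borcea and Meng \cite{BM} justified
the factorization method for physical sources in a terminating waveguide and
compared it with migration. They obtained good images with the projected
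operator, and left open whether it satisfies an analogue of their range
criterion.

A literal analogue is impossible, because the Picard series of an invertible
matrix is finite at every point. There are even scatterers that are invisible
to the propagating modes at a given frequency \cite{BBC}. Uniqueness theorems
that use only these modes rely on a continuum of frequencies \cite{ERY,IKL},
and so does the factorization method for sources in \cite{Meng}. At a single
frequency, the natural question is whether the image converges to the obstacle
as the number of modes grows. The regularization theory of the factorization
method \cite{Lech,LHH}, and the recent study \cite{PL} of its transition layer,
concern approximations of a given infinite dimensional operator. They do not
answer this question. In a waveguide we gain modes only by raising the
frequency, so the operator changes, and the compact perturbation in its
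factorization is no longer under control.

In this paper we answer the question. We first prove a range identity for the
projected operator, with constants that are polynomial in the wavenumber, for
obstacles of any size. We deduce that the Picard sum grows at most polynomially
inside the obstacle and exponentially outside it, with matching upper and lower
rates for its regularized version. No convexity or nontrapping assumption is
made, but the obstacle must be small relative to the cross-section, by a factor
that depends on its shape and location. We then show that the method can fail
for large obstacles, and we describe what it recovers when the regularization
is too strong for it to see beyond the rays. As in \cite{BM}, some exceptional
configurations must be excluded.

The range identity combines the monotonicity of the scattering phases with
respect to the obstacle \cite{HR} with spectral averaging, an idea from the
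theory of random operators \cite{Wegner}. Polynomial bounds outside a small
exceptional set appear, for resolvents, in \cite{LSW}. The identity reduces the
Picard sum to the reciprocal of a Christoffel function, and such functions are
known to recover shapes from moments \cite{GPSS,LPP}. To estimate it we use
Gaussian beams, the duality between Runge approximation and unique continuation
\cite{RS,GRZ}, and a far field to near field estimate of the type studied in
\cite{RoSi}.

Section \ref{sect:form} describes the setting and the data. The range identity
and the convergence theorem are in section \ref{sect:fact}, and the limitations
of the method are in section \ref{sect:hull}. Section \ref{sect:sum} is a
summary. The proofs are in the appendices.

\section{The inverse problem}
\label{sect:form}
Let $W=(-\infty,0)\times\cX\subset\RR^d$, where $d=2$ or $3$ and $\cX$ is a
bounded convex domain. The walls are sound hard. We write $\vx=(x,y)$, with
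range $x$ and cross-range $y$, and denote balls by $\cB(\vx,r)$. The array
fills the cross-section $\{-L\}\times\cX$, and the search points $\vz$ lie in a
compact subset $Q$ of $W_L=(-L,0)\times\cX$.

The shape of the obstacle is a nonempty bounded open set $D\subset\RR^d$ with
$C^\infty$ boundary and connected exterior. Put $D_0=D$ and
$D_s=\{\xi:\dist(\xi,D)<s\}$. Fix $s_0>0$ so small that the normal coordinates
of $\partial D$ are valid up to distance $2s_0$. The sound soft obstacle is
\begin{equation}
\label{eq:Om}
\Omega=\vx_0+aD_s,\qquad 0\le s\le s_0,\qquad 1/k\le a\le1,
\end{equation}
where $k$ is the wavenumber. We suppose that $\vx_0$ and the closures of all
these obstacles lie in the interior of $Q$. We call $a$ the size and $s$ the
offset. With $a=1$ and $s=0$, any smooth obstacle with connected exterior and
closure in $W_L$ has this form.

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
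$\cX,L,Q,D,s_0,\vx_0$ and may change from line to line. We always take $k$
larger than such a constant.

\subsection{The incident wave}
Let $\psi_j$, $j\ge0$, be real orthonormal Neumann eigenfunctions of $-\Delta_y$
in $\cX$, with nondecreasing eigenvalues $\lambda_j$. The numbers
$\beta_j=\sqrt{k^2-\lambda_j}$ are positive for the propagating modes
$0\le j\le J$ and positive imaginary for $j>J$. We stay away from the cutoff
frequencies:

\begin{assumption}
\label{as.1}
The wavenumber satisfies $|\beta_j|\ge1/k$ for all $j\ge0$.
\end{assumption}

By Weyl's law, $J\le Ck^{d-1}$ and $\sum_{j\ge1}\lambda_j^{-3/2}<\infty$. Hence
the assumption removes a set of wavenumbers of finite measure. The outgoing
Green's function of the empty waveguide is
\begin{equation}
\label{eq:G}
G(\vx,\vx')=\sum_{j\ge0}\frac{i}{\beta_j}\psi_j(y)\psi_j(y')\,
e^{-i\beta_j\min(x,x')}\cos\big(\beta_j\max(x,x')\big).
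\end{equation}
Define the matrices $B=\diag(\beta_j^{-1/2})$ and $E=\diag(e^{i\beta_jL})$ of
size $J+1$. The source density $\sum_{j\le J}\phi_j\psi_j$ on the array
generates in $W_L$ the incident wave
\begin{equation}
\label{eq:ug}
u_g=\sum_{j=0}^Jg_je_j,\qquad
e_j(\vx)=\beta_j^{-1/2}\psi_j(y)\cos(\beta_jx),\qquad g=iBE\phi .
\end{equation}
Note that $k^{-1}\le B^2\le k$. Interior elliptic estimates give
$|u_g|\le k^C|g|$ on $Q$.

\subsection{The scattered wave}
The total field $\ut_g$ solves the Helmholtz equation in
$W\setminus\overline\Omega$, with Neumann condition on $\partial W$ and
Dirichlet condition on $\partial\Omega$. To the left of the obstacle,
$\ut_g-u_g$ consists of left going and decaying modes. Suppose that this
problem is uniquely solvable. Let $\sigma_g$ be the derivative of $\ut_g$ along
the outer normal of $\Omega$, and extend $\ut_g$ by zero in $\Omega$. Then
\begin{equation}
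\label{eq:rep}
\ut_g(\vx)=u_g(\vx)-\int_{\partial\Omega}G(\vx,\vx')\sigma_g(\vx')\,dS_{\vx'},
\qquad \vx\in W.
\end{equation}
Define the matrices $M$ and $S$ by
\begin{equation}
\label{eq:M}
(Mg)_j=\int_{\partial\Omega}e_j\sigma_g\,dS,\qquad S=I-2iM .
\end{equation}
By \eqref{eq:G} and \eqref{eq:rep}, the propagating part of $\ut_g$ to the left
of the obstacle is
\begin{equation}
\label{eq:prop}
\frac12\sum_{j=0}^J\beta_j^{-1/2}\psi_j(y)
\big[g_je^{i\beta_jx}+(Sg)_je^{-i\beta_jx}\big].
\end{equation}
Thus $S$ is the scattering matrix. It is unitary by conservation of flux and
symmetric by reciprocity. The data are the array response projected on
$\psi_0,\dots,\psi_J$, which is the matrix $U=EBMBE$. The inverse problem is to
estimate $\Omega$ from $U$, at one wavenumber.

\section{Imaging with the propagating modes}
\label{sect:fact}
We define the imaging function in section \ref{sect:f1}, state the range
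identity in section \ref{sect:f2}, and give the convergence result in section
\ref{sect:f3}.

\subsection{The imaging function}
\label{sect:f1}
The projected operators of \cite[Section 5.1]{BM} are
\begin{equation}
\label{eq:F}
F=-\overline UE^2=-E^\star BM^\star BE,\qquad F_\#=|\Re F|+|\Im F|.
\end{equation}
Here the star denotes the adjoint, $\Re F=(F+F^\star)/2$ and
$\Im F=(F-F^\star)/(2i)$. The test vector $b_{\vz}$ consists of the first $J+1$
modal coefficients of $\overline{G(\cdot,\vz)}$ on the array. It satisfies
$b_{\vz}^\star\phi=u_g(\vz)$. For $\alpha\ge0$ define
\begin{equation}
\label{eq:I}
\cI_\alpha(\vz)=b_{\vz}^\star(F_\#+\alpha I)^{-1}b_{\vz}
=\sup_{\phi\ne0}\frac{|u_g(\vz)|^2}{\phi^\star F_\#\phi+\alpha|\phi|^2}.
\end{equation}
The function $\cI_0$ is the finite Picard sum of \cite{BM}.

The parameter $\alpha$ accounts for noise. The map $X\mapsto|X|$ is
$1$-Lipschitz on Hermitian matrices in the Frobenius norm. Therefore an error
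in $F$ of Frobenius norm at most $\alpha/4$ changes $\cI_\alpha$ by at most a
factor of two, and the bounds on $\cI_\alpha$ below extend to such data.

\subsection{The range identity}
\label{sect:f2}
The next theorem is proved in Appendix \ref{ap:A}. It puts no restriction on
the size of the obstacle.

\begin{theorem}
\label{thm.1}
There is a constant $p\ge1$ with the following property. Let $k$ satisfy
Assumption \ref{as.1} and let $1/k\le a\le1$. For all $s\in[0,s_0]$ outside a
set of measure at most $k^{-2}$, the scattering problem is uniquely solvable
and
\begin{equation}
\label{eq:range}
k^{-p}\|u_g\|^2_{H^1(\Omega)}\le\phi^\star F_\#\phi\le
k^{p}\|u_g\|^2_{H^1(\Omega)},\qquad \forall\,\phi\in\CC^{J+1},\quad g=iBE\phi .
\end{equation}
\end{theorem}

\begin{definition}
The pair $(\Omega,k)$ is regular if Assumption \ref{as.1} holds, the scattering
problem is uniquely solvable, and \eqref{eq:range} holds.
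\end{definition}

Regularity replaces the exclusion of trapped modes and Dirichlet eigenvalues in
\cite{BM}. Let $a$ be fixed, or a given measurable function of $k$. Since
$k^{-2}$ is integrable at infinity, Fubini's theorem shows that \emph{for almost
every offset $s$, the pair $(\Omega,k)$ is regular for all $k$ outside a set of
finite measure.}

For regular pairs, \eqref{eq:I} and \eqref{eq:range} give
\begin{equation}
\label{eq:C}
k^{-p}\,\cC_\alpha(\vz)\le\cI_\alpha(\vz)\le k^p\,\cC_\alpha(\vz),\qquad
\cC_\alpha(\vz)=\sup_{g\ne0}
\frac{|u_g(\vz)|^2}{\|u_g\|^2_{H^1(\Omega)}+\alpha|g|^2}.
\end{equation}
The function $\cC_\alpha$ involves no scattering. It measures how large a sum
of propagating modes can be at $\vz$ while it is small on $\Omega$.

\subsection{Convergence and resolution}
\label{sect:f3}
Our main result is proved in Appendix \ref{ap:B}. We write
$\delta(\vz)=\dist(\vz,\Omega)/a$.

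\begin{theorem}
\label{thm.2}
There are positive constants $a_0,c_0,C_0,P$ with the following property. Let
$(\Omega,k)$ be regular, with $1/k\le a\le a_0$. Let $n$ be an integer such that
\begin{equation}
\label{eq:n}
n\ge C_0\max\{ka,\log k\},\qquad n\log\frac{n}{ka}\le c_0k,
\end{equation}
and put $\alpha_n=(ka/n)^{2n}$.
\begin{enumerate}
\item[(i)] If $\vz\in\overline\Omega$ and $\alpha\ge0$, then
$\cI_\alpha(\vz)\le k^P$.
\item[(ii)] If $\vz\in Q\setminus\overline\Omega$ and $0\le\alpha\le\alpha_n$,
then $\cI_\alpha(\vz)\ge k^{-P}e^{cn\min\{\delta(\vz),1\}}$.
\item[(iii)] If $\delta(\vz)\le1$ and $\alpha\ge\alpha_n$, then
$\cI_\alpha(\vz)\le k^Pe^{Cn\delta(\vz)}$.
\end{enumerate}
\end{theorem}

For $\alpha=\alpha_n$, parts (ii) and (iii) determine the growth rate of the
imaging function near the obstacle up to constants. With exact data we may take
$\alpha=0$ and $n=\lfloor c_0k/\log(1/a)\rfloor$, which satisfies \eqref{eq:n}
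if $a_0$ is small. This gives the range criterion for the projected operator.

\begin{corollary}
\label{cor.1}
Let $(\Omega,k)$ be regular, with $1/k\le a\le a_0$. Then
\begin{equation}
\label{eq:res}
\overline\Omega\subset\big\{\vz\in Q:\ \cI_0(\vz)\le k^P\big\}\subset
\Big\{\vz:\ \dist(\vz,\Omega)\le C\,a\log(1/a)\,\frac{\log k}{k}\Big\}.
\end{equation}
Moreover, for fixed $a\le a_0$ and almost every $s$ there is a set
$\mathcal E$ of finite measure such that, for every $\vz\in Q$,
\[
\vz\in\overline\Omega\quad\Longleftrightarrow\quad
\limsup_{k\to\infty,\ k\notin\mathcal E}\ \frac{\log\cI_0(\vz)}{\log k}<\infty .
\]
\end{corollary}

Each reconstruction in \eqref{eq:res} uses one frequency. For fixed $a$ the
obstacle spans an unbounded number of wavelengths, and the error is
$O(k^{-1}\log k)$, also inside its cavities. If instead $ka$ is fixed, the
error is $O(k^{-2}\log^2k)$. This is a vanishing fraction of the wavelength,
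although no evanescent mode is measured. The exponent $P$ need not be known,
since the threshold $\exp(\log^2k)$ works at the cost of another factor
$\log k$ in the error.

\section{Connection to ray imaging}
\label{sect:hull}
For a fixed obstacle, Theorem \ref{thm.2}(ii) needs $a$ to be small and $\alpha$
to be exponentially small in $k$. We now show that neither condition can be
dropped. In this section $d=2$, $\cX=(0,\pi)$, and $\Omega$ does not depend
on $k$. The proofs are in Appendix \ref{ap:C}.

For an open set $O$ with compact closure in $W$, let $\widetilde O\subset\RR^2$
be the union of its images under the maps
\begin{equation}
\label{eq:group}
(x,y)\mapsto(\pm x,\pm y+2\pi m),\qquad m\in\mathbb Z .
\end{equation}
The rays of the empty waveguide that come from the array unfold into the lines
that are not parallel to the $y$ axis. We call these lines nonvertical.

\begin{definition}
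A point $\vz\in W$ is hidden by $O$ if every nonvertical line through $\vz$
meets $\widetilde O$. It is exposed if some such line misses the closure of
$\widetilde O$. The hidden points form the visual hull of $O$.
\end{definition}

The name is borrowed from computer vision \cite{Lau}. A point is neither hidden
nor exposed only if all its unobstructed rays graze the obstacle.

\begin{theorem}
\label{thm.3}
There is a constant $P$ such that for each $\vz\in Q$ the following hold, with
some $c=c(\Omega,\vz)>0$, for all large $k$ for which $(\Omega,k)$ is regular.
\begin{enumerate}
\item[(i)] If $\vz$ is hidden by $\Omega$ and $\alpha\ge e^{-ck}$, then
$\cI_\alpha(\vz)\le k^P$.
\item[(ii)] If $\vz$ is exposed and $\alpha\ge0$, then
$\cI_\alpha(\vz)\ge k^{-P}/(\alpha+e^{-ck})$.
\end{enumerate}
The visual hull always contains a nonempty open set disjoint from
$\overline\Omega$.
\end{theorem}

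Suppose that $\alpha\le k^{-2P-1}$ and $\log(1/\alpha)=o(k)$. Then the test
$\cI_\alpha\le k^P$ eventually accepts each hidden point and rejects each
exposed one, whatever the size of the obstacle. For a small obstacle, the image
thus shrinks from the visual hull to the obstacle itself when $\alpha$ becomes
exponentially small at a sufficient rate. For a large one it need not shrink.

\begin{theorem}
\label{thm.4}
For every compact set $Q_0\subset W_L$ there is a closed rectangle
$\Pi\subset W_L$, lying to the right of $Q_0$, with the following property. If
$\Omega\supset\Pi$, then $\cI_0\le k^P$ on all of $Q_0$, for all large $k$ for
which $(\Omega,k)$ is regular. Here $P$ is as in Theorem \ref{thm.3}.
\end{theorem}

We may take $\Omega$ strictly convex and disjoint from $Q_0$. The criterion of
Corollary \ref{cor.1} then accepts, with exact data, a prescribed empty region
between the array and the obstacle.

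\section{Summary}
\label{sect:sum}
We proved that the single frequency factorization method, restricted to the
propagating modes, converges to obstacles that are small relative to the
cross-section, and we estimated its resolution in terms of the frequency and
the regularization. In two dimensions we showed that it can fail for large
obstacles, and that with subexponentially small regularization it images the
visual hull. Two questions remain. Our bound on the exceptional set is an
average over parallel obstacles, and we have not shown that each individual
obstacle is regular at most frequencies. We have also not identified the limit
of the noiseless image for obstacles of intermediate size.

\appendix
\section{Proof of Theorem \ref{thm.1}}
\label{ap:A}
We use several times that if $(\Delta+k^2)u=0$, then $v(\vx,t)=e^{kt}u(\vx)$ is
harmonic in $d+1$ variables. It satisfies the three ball inequality
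\begin{equation}
\label{eq:3b}
\|v\|^2_{L^2(2\cB)}\le\|v\|_{L^2(\cB)}\|v\|_{L^2(4\cB)}
\end{equation}
for concentric balls, as is seen by expanding $v$ in homogeneous harmonic
polynomials.

\subsection{Two preliminary bounds}
\begin{lemma}
\label{lem.A1}
There is a constant $N\ge1$ such that
$|g|^2\le\exp(k^N)\|u_g\|^2_{L^2(\Omega)}$ for all $g$. If the scattering
problem is uniquely solvable, then also
$\|u_g\|_{H^1(\Omega)}\le k^C\|\sigma_g\|_{L^2(\partial\Omega)}$.
\end{lemma}

\begin{proof}
Let $|g|=1$. By orthogonality, $\|u_g\|_{L^2(W_L)}\ge ck^{-1/2}$ and
$\|u_g\|_{H^1(W_L)}\le Ck^{3/2}$. Since $H^1(W_L)\subset L^4(W_L)$, at least half
of the $L^2$ mass of $u_g$ lies at distance more than $k^{-C}$ from
$\partial W_L$. Consider $v=e^{kt}u_g$ in the convex set $W_L\times(-1,1)$,
where its norm is at most $e^{2k}$. By a covering argument, there is a ball
$\cB'$ of radius $k^{-C}$, with $4\cB'$ inside this set, on which $v$ has norm
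at least $k^{-C}$.

The set $\Omega\times(-1/k,1/k)$ contains a ball $\cB_0$ of radius $c/k$. By
convexity, $\cB_0$ is joined to $\cB'$ by a chain of $m\le C\log k$ balls, with
$\cB_{i+1}\subset2\cB_i$ and $4\cB_i\subset W_L\times(-1,1)$. Iterating
\eqref{eq:3b} gives
\[
k^{-C}e^{-2k}\le\big(e^{-2k}\|v\|_{L^2(\cB_0)}\big)^{2^{-m}}.
\]
The first claim follows because $2^m\le k^C$.

For the second claim, note that the range dependent kernel of each mode in
\eqref{eq:G} is bounded by $1/|\beta_j|\le k$. So the operator with kernel $G$
has norm at most $Lk$ on $L^2(W_L)$. We apply Caccioppoli's inequality, then
duality, and then Caccioppoli's inequality again. This shows that the operator
maps elements of $H^{-1}(\RR^d)$ supported in $Q$ to $H^1$ functions in a fixed
neighborhood of $Q$, with norm at most $k^C$. By \eqref{eq:rep}, $u_g$ coincides
in $\Omega$ with the image of $\sigma_g\,dS$. It remains to use the dual form of
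the trace inequality
\begin{equation}
\label{eq:trace}
\|u\|_{L^2(\partial\Omega)}\le Ca^{-1/2}\|u\|_{H^1(\Omega)}
\end{equation}
and the bound $a\ge1/k$.
\end{proof}

\subsection{The scattering phases}
Fix $k$ and $a$, and write $\Omega(s)$ and $S(s)$ to show the dependence on the
offset.

\begin{lemma}
\label{lem.A2}
There is a set $Z\subset[0,s_0]$ of at most $Ck^d$ points such that the
following hold on each component of $(0,s_0)\setminus Z$. The scattering problem
is uniquely solvable. The matrix $S(s)$ has orthonormal eigenvectors $h_j$ and
eigenvalues $e^{-2i\theta_j}$ that are analytic in $s$, and
\begin{equation}
\label{eq:had}
\theta_j'(s)=a\|\sigma_{h_j}\|^2_{L^2(\partial\Omega)} .
\end{equation}
The sum of the increments of $\theta_0,\dots,\theta_J$ over the component is at
most $\pi(J+1)$.
\end{lemma}

\begin{proof}
On the functions $v\in H^1(W_L)$ that vanish in $\Omega(s)$, consider the form
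\[
q_s(v)=\int_{W_L}\big(|\nabla v|^2-k^2|v|^2\big)+\sum_{j>J}|\beta_j||v_j(-L)|^2,
\qquad v_j(x)=\int_\cX v(x,y)\psi_j(y)\,dy .
\]
Its kernel consists of the solutions of the Helmholtz equation, with the
boundary conditions on the walls and on the obstacle, for which
$v_j'(-L)=0$ for $j\le J$ and $v_j'(-L)=|\beta_j|v_j(-L)$ for $j>J$. Let $Z$ be
the set of offsets for which this kernel is nontrivial.

The set $W_L\setminus\overline{\Omega(s)}$ is connected. By the min-max
principle and unique continuation, each eigenvalue of $q_s$ is strictly
increasing in $s$, so it vanishes at most once. The $m$th eigenvalue is at least
the $m$th Neumann eigenvalue of $W_L$ minus $k^2$. Hence at most $Ck^d$
eigenvalues can vanish, which bounds the size of $Z$.

An outgoing solution of the homogeneous problem has no propagating part, by
conservation of flux, so it lies in the kernel of $q_s$. For $s\notin Z$, the
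Fredholm alternative then gives unique solvability. For $t$ near $s$, the
obstacle $\Omega(t)$ is the image of $\Omega(s)$ under
$\vx\mapsto\vx+(t-s)V(\vx)$, where $V$ is smooth, supported near
$\partial\Omega(s)$, and equal to $a$ times the unit normal there. The pulled
back problem has coefficients analytic in $t$. Its solution is therefore
analytic in $t$, in every Sobolev norm near the obstacle, and so is $S(t)$.
Analytic unitary matrices have analytic eigenvalues and orthonormal
eigenvectors \cite[Chapter II]{Kato}.

For $t>s$, apply Green's identity to $\ut_g(s)$ and $\overline{\ut_g(t)}$ in
$W_L\setminus\overline{\Omega(t)}$. The evanescent terms cancel, and
\eqref{eq:prop} gives
\[
\int_{\partial\Omega(t)}\ut_g(s)\,\overline{\sigma_g(t)}\,dS
=\frac i2\,g^\star\big(I-S(t)^\star S(s)\big)g .
\]
Dividing by $t-s$ and letting $t\to s$, we get
$a\|\sigma_g\|^2=\frac i2g^\star S^\star S'g$. For $g=h_j$ this is
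\eqref{eq:had}.

Finally, suppose that $ESEh=h$ with $h\ne0$. By \eqref{eq:prop}, $\ut_{Eh}$ is
then a nonzero element of the kernel of $q_s$. So for $s\notin Z$ the arguments
of the eigenvalues of the unitary matrix $ESE$ stay in $(0,2\pi)$. On each
component, a continuous argument of $\det S=\exp(-2i\sum_j\theta_j)$ therefore
varies by at most $2\pi(J+1)$.
\end{proof}

\subsection{Averaging over the offset}
The matrix $M$ is normal, with eigenvectors $h_j$ and eigenvalues of modulus
$\mu_j=|\sin\theta_j|$. Put $\eps=\exp(-k^{N+1})$ and
\[
\Gamma(s)=\sum_{j=0}^J\frac{\|\sigma_{h_j}\|^2_{L^2(\partial\Omega)}}{\mu_j+\eps}
=\frac1a\sum_{j=0}^J\frac{\theta_j'(s)}{|\sin\theta_j(s)|+\eps}.
\]
The integral of $(|\sin\theta|+\eps)^{-1}$ over an interval of length $T$ is at
most $C(1+T)\log(1/\eps)$. Lemma \ref{lem.A2} therefore gives
\[
\int_0^{s_0}\Gamma(s)\,ds\le Ca^{-1}k^d(J+1)\log(1/\eps)\le k^C .
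\]
By Markov's inequality, $\Gamma\le k^{C+2}$ outside a set of measure at most
$k^{-2}$. Fix an offset outside this set and outside $Z$.

By \eqref{eq:M},
$\mu_j|g^\star h_j|=|g^\star Mh_j|\le
\|u_g\|_{L^2(\partial\Omega)}\|\sigma_{h_j}\|_{L^2(\partial\Omega)}$. Since
$\mu\le\mu^2/(\mu+\eps)+\eps$ for $\mu\ge0$, we obtain
\[
g^\star|M|g=\sum_j\mu_j|g^\star h_j|^2\le
\Gamma\|u_g\|^2_{L^2(\partial\Omega)}+\eps|g|^2 .
\]
In the other direction, the Cauchy--Schwarz inequality applied to
$\sigma_g=\sum_j(h_j^\star g)\sigma_{h_j}$ gives
\[
\|\sigma_g\|^2_{L^2(\partial\Omega)}\le\Gamma\big(g^\star|M|g+\eps|g|^2\big).
\]
We now use \eqref{eq:trace} and Lemma \ref{lem.A1}. The first bound of the lemma
absorbs the terms that contain $\eps$, and we find
\begin{equation}
\label{eq:Mrange}
k^{-C}\|u_g\|^2_{H^1(\Omega)}\le g^\star|M|g\le k^C\|u_g\|^2_{H^1(\Omega)} .
\end{equation}

It remains to pass from $|M|$ to $F_\#$. By \eqref{eq:F},
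$\phi^\star F_\#\phi$ is the sum of $g^\star B^{-1}|BXB|B^{-1}g$ over $X=\Re M$
and $X=\Im M$. The geometric mean
$\mathcal G(Y_1,Y_2)=Y_1^{1/2}(Y_1^{-1/2}Y_2Y_1^{-1/2})^{1/2}Y_1^{1/2}$ of
matrices $Y_1>0$ and $Y_2\ge0$ is increasing in each argument and commutes with
congruences \cite[Chapter 4]{Bhatia}. Consequently,
\[
k^{-1}|X|\le B^{-1}|BXB|B^{-1}=\mathcal G(B^{-2},XB^2X)\le k|X| .
\]
Since $M$ is normal, $|M|\le|\Re M|+|\Im M|\le2|M|$. Thus \eqref{eq:Mrange}
implies \eqref{eq:range}. $\Box$

\section{Proof of Theorem \ref{thm.2}}
\label{ap:B}
By \eqref{eq:C}, it suffices to prove the three bounds for $\cC_\alpha$. We show
in section \ref{ap:B1} that the propagating modes reproduce a cone of plane waves
near $\vx_0$, with an error $e^{-c_1k}$ that does not depend on $a$. In section
\ref{ap:B2} we continue this information to the obstacle. The bounds follow in
sections \ref{ap:B3} and \ref{ap:B4}.

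\subsection{Beams}
\label{ap:B1}
For $\eta\in\RR^{d-1}$ with $|\eta|<1$, let
$\omega(\eta)=(\sqrt{1-|\eta|^2},\eta)$. Let $\chi_0\ge0$ be smooth, equal to one
near the origin, and with small support. For $|\eta_0|<1$ and $\lambda\ge1$,
define
\[
\Psi_\lambda(\vx)=\int\chi_0(\eta-\eta_0)\,
e^{-\lambda|\eta-\eta_0|^2+i\lambda\omega(\eta)\cdot\vx}\,d\eta .
\]
This beam solves the Helmholtz equation in $\RR^d$ with wavenumber $\lambda$,
and $\Psi_\lambda(0)\ge c/\lambda$. Its axis is the line $\RR\omega(\eta_0)$.

\begin{lemma}
\label{lem.B1}
Given $T,r>0$, we have
$|\Psi_\lambda|+|\nabla\Psi_\lambda|\le Ce^{-c\lambda}(1+|y|)^{-d}$ at the points
with $|x|\le T$ that lie at distance at least $r$ from the axis. The constants
depend on $T,r,\chi_0$ and are locally uniform in $\eta_0$.
\end{lemma}

\begin{proof}
The gradient of $\omega(\eta)\cdot\vx$ at $\eta_0$ is
$y-x\eta_0/\sqrt{1-|\eta_0|^2}$, which has length at least $r$. Let $e$ be its
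direction. Then $e\cdot\nabla_\eta(\omega\cdot\vx)\ge r/2$ in a ball about
$\eta_0$ that is independent of $\vx$, and on which $\chi_0(\eta-\eta_0)=1$. Take
a smooth $\chi\ge0$ supported in this ball, with $\chi(\eta_0)=1$, and deform the
contour to $\eta+it\chi(\eta)e$. The real part of the exponent becomes at most
\[
-\lambda\big(|\eta-\eta_0|^2+t\chi r/2-Ct^2\chi^2\big).
\]
Here $C$ is independent of $y$, since $\eta\cdot y$ is linear in $\eta$. A small
fixed $t$ gives the bound $Ce^{-c\lambda}$. Integration by parts in the original
integral gives the bound $C\lambda^C(1+|y|)^{-2d}$. The geometric mean of the two
bounds proves the lemma.
\end{proof}

Fix a compact set $\cX'\subset\cX$ whose interior contains the cross-range
projection of $Q$. Denote by $\vx^*=(-x,y)$ the mirror image in the end wall.

\begin{lemma}
\label{lem.B2}
Let $v(\vx)=\int_{|\eta|\le1/8}e^{ik\omega(\eta)\cdot\vx}d\mu(\eta)$, where the
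measure $\mu$ has total variation at most $k^C$. Suppose that
$|v|+|\nabla v|\le e^{-ck}$ on $[-L,L]\times(\cX\setminus\cX')$. Then there is
$g$ with $|g|\le k^{C'}$ such that $u_g(\vx)-v(\vx)-v(\vx^*)$ and its gradient
are at most $e^{-c'k}$ on $Q$.
\end{lemma}

\begin{proof}
For each integer $m\ge1$ there is $\chi\in C_c^\infty(\cX)$, equal to one on
$\cX'$, with $|\partial^\gamma\chi|\le(C_1m)^{|\gamma|}$ for $|\gamma|\le2m$ and
$C_1$ independent of $m$ \cite[Section 1.4]{Hor}. Take
$m=\lfloor k/(8C_1)\rfloor$ and $f(\vx)=\chi(y)[v(\vx)+v(\vx^*)]$. Leibniz' rule
gives
\[
|\Delta_y^mf|\le k^C2^m(k/8+C_1m)^{2m}\le k^C(k^2/8)^m .
\]
So the projection of $f(x,\cdot)$ on the modes with $\lambda_j>k^2$ has norm at
most $k^C8^{-m}$.

For $|x|\le L$ we have $|(\Delta+k^2)f|\le Ck^2e^{-ck}$. The modal coefficients
$f_j(x)$ are even. Duhamel's formula, with
$|\sin(\beta_jx)|\le\beta_j|x|$, shows that for $j\le J$ they differ from
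$f_j(0)\cos(\beta_jx)$ by at most $Ck^2e^{-ck}$. With
$g_j=\beta_j^{1/2}f_j(0)$, the difference $f-u_g$ is thus exponentially small in
$L^2(W_L)$. It solves the Helmholtz equation near $Q$, so interior estimates
complete the proof.
\end{proof}

\begin{lemma}
\label{lem.B3}
There are an open ball $\Sigma\subset\{|\eta|<1/8\}$ and constants $r_0,c_1>0$,
with $\cB(\vx_0,2r_0)\subset Q$, such that for every $\eta_0\in\Sigma$ there is
$g$ with
\[
|g|\le k^C,\qquad
\big\|u_g-e^{ik\omega(\eta_0)\cdot(\vx-\vx_0)}\big\|_{C^1(\cB(\vx_0,r_0))}
\le e^{-c_1k}.
\]
\end{lemma}

\begin{proof}
Choose $\Sigma$ close to the origin, with $0\notin\overline\Sigma$. The lines
through $\vx_0$ with directions $\omega(\eta_0)$, $\eta_0\in\Sigma$, then stay
uniformly away from $\vx_0^{\,*}$ and from $[-L,L]\times(\cX\setminus\cX')$. Put
\[
v(\vx)=\Big(\frac k{2\pi}\Big)^{d-1}\int_{|y'|\le2r_0}e^{ik\eta_0\cdot y'}\,
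\Psi_k\big(\vx-\vx_0-(0,y')\big)\,dy' .
\]
If $r_0$ is small, Lemma \ref{lem.B1} shows that $v$ satisfies the hypothesis of
Lemma \ref{lem.B2} and is exponentially small in $C^1(\cB(\vx_0^{\,*},r_0))$. By
Fourier inversion, the same integral taken over all of $\RR^{d-1}$ equals the
plane wave. The omitted beams have axes at distance at least $r_0/2$ from
$\cB(\vx_0,r_0)$. By Lemma \ref{lem.B1}, their total contribution there is
exponentially small.
\end{proof}

\subsection{Continuation from the cone of directions}
\label{ap:B2}
Let $w$ solve $(\Delta+\kappa^2)w=0$ in $\cB(0,T)$, with $|w|\le1$. Separation of
variables gives
\begin{equation}
\label{eq:exp}
w=\sum_{l\ge0}w_l,\qquad w_l(\xi)=\cJ_l(\kappa|\xi|)H_l(\xi),\qquad
\sup_{|\xi|=1}|H_l|\le Ce^{\kappa T}(C/T)^l .
\end{equation}
Here $H_l$ is a homogeneous harmonic polynomial of degree $l$, and $\cJ_l(t)$ is
the multiple of $t^{-\nu}J_\nu(t)$ that equals one at $t=0$, where $J_\nu$ is the
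Bessel function of order $\nu=l+d/2-1$. Poisson's integral gives
$|\cJ_l|,|\cJ_l'|\le1$. To obtain the bound in \eqref{eq:exp}, note that $H_l$ is
the harmonic part of the Taylor term of $w$ of degree $l$, and apply Cauchy's
estimates to the harmonic function $e^{\kappa t}w$. The constant depends only
on $d$.

Let $\Phi$ be the outgoing fundamental solution of $-\Delta-\kappa^2$ in $\RR^d$.

\begin{lemma}
\label{lem.B4}
Fix $R,\Lambda\ge1$ and $0<\rho\le1$. There are $c,C>0$, depending on these
numbers and on $\Sigma$, with the following property. Let $\kappa\ge1$, let
$m\ge C\kappa$ be an integer, and let $K\subset\overline{\cB(0,R)}$ be compact.
Let $\tau$ be a linear functional on the functions smooth near $K$, such that
\begin{equation}
\label{eq:tau}
|\tau(w)|\le\sup_K(|w|+|\nabla w|),\qquad
\big|\tau\big(e^{i\kappa\omega(\eta)\cdot\xi}\big)\big|\le(\kappa/m)^m
\quad\forall\,\eta\in\Sigma .
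\end{equation}
Then $v(\xi')=\tau(\Phi(\cdot-\xi'))$ satisfies $|v|+|\nabla v|\le e^{-cm}$ at
every point that can be joined to $\{|\xi|\ge R+1\}$ by a path of length at most
$\Lambda$ that stays at distance at least $\rho$ from $K$.
\end{lemma}

\begin{proof}
Let $f(\omega)=\tau(e^{i\kappa\omega\cdot\xi})$ for $|\omega|=1$. By Taylor's
formula, $f$ differs from a polynomial of degree $m$ by at most $(C\kappa/m)^m$.
The supremum of such a polynomial on the sphere is at most $C^m$ times its
supremum on the cap $\omega(\Sigma)$. This follows from Chebyshev's inequality
for trigonometric polynomials on an arc, applied on the great circles through an
interior point of the cap. Hence $\sup|f|\le(C_1\kappa/m)^m$.

Take $w$ as in \eqref{eq:exp}, with $T$ to be chosen. The Funk--Hecke formula
reads
\[
w_l(\xi)=\frac{\gamma_l}{(i\kappa)^l}\int_{|\omega|=1}
e^{i\kappa\omega\cdot\xi}H_l(\omega)\,d\omega,\qquad
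\gamma_l=\frac{2^l\,\Gamma(l+d/2)}{2\pi^{d/2}},
\]
where $\Gamma$ is now Euler's function. Therefore
\[
|\tau(w_l)|\le Ce^{\kappa T}\Big(\frac{C_2m}{\kappa T}\Big)^l
\Big(\frac{C_1\kappa}m\Big)^m,\qquad l\le m .
\]
The right side is largest at $l=0$ or at $l=m$. For $l>m$, the first bound in
\eqref{eq:tau} gives $|\tau(w_l)|\le C\kappa e^{\kappa T}(C_3/T)^l$. The constants
$C_i$ do not depend on $T$. We first choose $T$ large, and then require
$m/\kappa$ to be large, so that $|\tau(w)|\le e^{-m}$.

Taking for $w$ a multiple of $\Phi(\cdot-\xi')$, we get $|v(\xi')|\le Ce^{-m}$ for
$|\xi'|\ge T+1$. Moreover, $v$ solves the Helmholtz equation outside $K$, and
$|v|\le C\kappa$ at distance at least $\rho/2$ from $K$. Extend the given path
radially, if necessary, until it reaches $\{|\xi|\ge T+2\}$. Apply \eqref{eq:3b}
to $e^{\kappa t}v$ on a chain of balls of radius $\rho/8$ along it. Their number
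is bounded, so we obtain $|v|+|\nabla v|\le e^{C\kappa-cm}$ at the endpoint. This
proves the lemma, since $m/\kappa$ is large.
\end{proof}

\subsection{Proof of statement (ii)}
\label{ap:B3}
Since $\cC_\alpha$ decreases with $\alpha$, we may take $\alpha=\alpha_n$. Fix
$R_0\ge1$ with $D_{s_0}\subset\cB(0,R_0)$, and fix two distinct points
$\eta_1,\eta_2\in\Sigma$. There is $\gamma\in(0,1/2]$ such that every unit vector
lies at distance at least $2\gamma$ from one of the lines $\RR\omega(\eta_i)$. Put
$R=R_0/\gamma$, and take $a_0\le r_0/R$ and $c_0\le\min\{c_1,1/2\}$. We
distinguish three cases, according to the size of $\ell=|\vz-\vx_0|$.

\subsubsection{Points near the obstacle}
\label{ap:near}
Suppose that $\ell\le Ra$. We use the variable $\xi=(\vx-\vx_0)/a$, and write
$\kappa=ka$, $\zeta=(\vz-\vx_0)/a$ and $K=\overline{D_s}\cup\{\zeta\}$. Let
$A=\cC_{\alpha_n}(\vz)^{1/2}$. The Riesz theorem in $H^1(\Omega)\oplus\CC^{J+1}$
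gives $f\in H^1(\Omega)$ with
\[
\|f\|_{H^1(\Omega)}\le A,\qquad
|u_g(\vz)-(f,u_g)_{H^1(\Omega)}|\le A\,\alpha_n^{1/2}|g|\quad\forall\,g .
\]
Regarding functions of $\xi$ as functions of $\vx$, define
\begin{equation}
\label{eq:deftau}
\tau(w)=\frac{w(\zeta)-(f,w)_{H^1(\Omega)}}{Ck(1+A)} .
\end{equation}
Since $a\ge1/k$, the first bound in \eqref{eq:tau} holds for a suitable $C$. Let
$m=\lfloor n/2\rfloor$. If $C_0$ is large, Lemma \ref{lem.B3} and \eqref{eq:n} give
the second bound:
\[
\big|\tau\big(e^{i\kappa\omega(\eta)\cdot\xi}\big)\big|\le
k^C\alpha_n^{1/2}+e^{-c_1k}\le2k^C(\kappa/n)^n\le(\kappa/m)^m .
\]

We apply $\tau$ to a multipole whose pole is closer to $\zeta$ than to $D_s$. Fix
$\rho=\min\{s_0,1\}/4$ and let $\delta=\delta(\vz)$. If $\delta\le\rho/2$, put the
pole $\xi_0$ on the outer normal through $\zeta$, at distance $\rho$ from $D_s$.
Otherwise take any $\xi_0$ with $|\xi_0-\zeta|=\rho/8$. In both cases the numbers
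$r_1=|\zeta-\xi_0|$ and $r_2=\dist(\xi_0,D_s)$ satisfy
\begin{equation}
\label{eq:r12}
r_1\ge\rho/8,\qquad\log(r_2/r_1)\ge c\min\{\delta,1\}.
\end{equation}
Let $r=|\xi-\xi_0|$ and $R_1=2R+2$. The shell $\mathcal A=\{\rho/16<r<R_1\}$
contains $K$, at distance at least $\rho/16$ from $\partial\mathcal A$.

The exteriors of the sets $D_t$, $0\le t<2s_0$, are connected, and they are
uniformly diffeomorphic for $t\le s_0+\rho$. So each point of
$\partial\mathcal A$ is joined to $\{|\xi|\ge R+1\}$ by a path of bounded length
outside $D_{s+\rho/16}$. After a detour around $\cB(\zeta,\rho/64)$, the path stays
at distance at least $\rho/64$ from $K$. Thus Lemma \ref{lem.B4} applies on
$\partial\mathcal A$. For any solution $w$ of the Helmholtz equation in
$\overline{\mathcal A}$, Green's representation formula gives
\begin{equation}
\label{eq:shell}
|\tau(w)|=\Big|\int_{\partial\mathcal A}
(v\,\partial_{\mathbf n}w-w\,\partial_{\mathbf n}v)\,dS\Big|
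\le Ce^{-c_2m}\sup_{\partial\mathcal A}(|w|+|\nabla w|).
\end{equation}
The constant $c_2>0$ does not depend on $C_0$.

Let $l\ge2\kappa R_1$ be an integer and $\nu=l+d/2-1$. Let $Y$ solve
\begin{equation}
\label{eq:ode}
(r\partial_r)^2Y=(\nu^2-\kappa^2r^2)Y,
\end{equation}
with $Y>0$ and $-rY'/Y=\nu$ at $r=R_1$. The function $\varphi=-rY'/Y$ satisfies
$-r\varphi'=\nu^2-\kappa^2r^2-\varphi^2$. The right side is positive at
$\varphi=\nu/2$ and negative at $\varphi=\nu$. Hence $\nu/2\le\varphi\le\nu$ for
$0<r\le R_1$. Choose orthonormal vectors $\mathbf e_1=(\zeta-\xi_0)/r_1$ and
$\mathbf e_2$, and put
\[
w(\xi)=\frac{r^{1-d/2}Y(r)}{r_2^{1-d/2}Y(r_2)}
\Big(\frac{(\mathbf e_1+i\mathbf e_2)\cdot(\xi-\xi_0)}r\Big)^l .
\]
This is a solution in $\overline{\mathcal A}$. The bounds on $\varphi$ show that
$|w(\zeta)|\ge(r_2/r_1)^{l/2}\ge1$, and that $|w|+|\nabla w|$ is at most $Cl$ on
$D_s$ and at most $e^{Cl}$ on $\partial\mathcal A$.

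Take $l=\lfloor c_3m\rfloor$, with $c_3$ so small that \eqref{eq:shell} gives
$|\tau(w)|\le Ce^{-c_2m/2}$. The condition $l\ge2\kappa R_1$ holds if $C_0$ is
large. By \eqref{eq:deftau},
\[
|w(\zeta)|\le CklA+Ck(1+A)e^{-c_2m/2}.
\]
Since $n\ge C_0\log k$, the last term is at most $(1+A)/2$. Therefore
$A\ge k^{-C}|w(\zeta)|$, and statement (ii) follows from \eqref{eq:r12}.

\subsubsection{Points at intermediate distance}
Suppose that $Ra<\ell\le r_0$, and put $a'=\ell/R>a$. If $n\ge C_0ka'$, we apply
the argument of section \ref{ap:near} with size $a'$ to the ball
$\cB(\vx_0,R_0a')$, which contains $\Omega$. Enlarging the obstacle and
increasing $\alpha$ can only decrease $\cC_\alpha$. Since $R-R_0\ge1$, we get
$\cC_{\alpha_n}(\vz)\ge k^{-C}e^{cn}$.

Otherwise $k\ell\ge cn$. Consider the beam $\Psi_{k\ell}((\vx-\vz)/\ell)$, with
$\eta_0=\eta_1$ or $\eta_2$ and with $\chi_0(\cdot-\eta_0)$ supported in $\Sigma$.
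For $\vx\in\Omega$, the point $(\vx-\vz)/\ell$ is within $\gamma$ of the unit vector
$(\vx_0-\vz)/\ell$. For one of the two choices of $\eta_0$, all these points are
therefore at distance at least $\gamma$ from the axis. The beam is a
superposition, of bounded total weight, of the plane waves in Lemma
\ref{lem.B3}. That lemma and Lemma \ref{lem.B1} give $g$ with
\begin{equation}
\label{eq:far}
|g|\le k^C,\qquad|u_g(\vz)|\ge k^{-C},\qquad
\|u_g\|_{H^1(\Omega)}\le k^Ce^{-cn}.
\end{equation}
Because $\alpha_n\le e^{-2n}$, statement (ii) follows.

\subsubsection{Distant points}
Suppose that $\ell>r_0$. Fix four distinct small values of $\eta_0$, such that the
lines through points of $Q$ with directions $\omega(\eta_0)$ stay away from
$[-L,L]\times(\cX\setminus\cX')$. The three points $\vx_0$, $\vx_0^{\,*}$ and
$\vz^{\,*}$ are at distance at least $c$ from $\vz$. Each is therefore close to at
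most one of the four lines through $\vz$, and one line misses all three by a fixed
distance. If $a_0$ is small, this line also misses $\Omega$ and its mirror image
by a fixed distance. Lemmas \ref{lem.B1} and \ref{lem.B2}, applied to
$v=\Psi_k(\cdot-\vz)$, give \eqref{eq:far} again. $\Box$

\subsection{Proof of statements (i) and (iii)}
\label{ap:B4}
Let $\delta=\delta(\vz)\le1$. The sets $D_s$ satisfy a uniform interior ball
condition. So for a small fixed $\rho>0$ there is a ball
$\cB(\vq,\rho a)\subset\Omega$ with $|\vz-\vq|=(\rho+\delta)a$. This is also true
for $\vz\in\overline\Omega$, since such a point lies in a closed ball of radius
$2\rho a$ contained in $\overline\Omega$.

Expand $u_g=\sum_lu_l$ about $\vq$ as in \eqref{eq:exp}, with wavenumber $k$. Let
$m\ge Cka$ be an integer, and use the radius $T=\min\{m/k,r_0\}$. Since
$kT\le m$, we get for small $a_0$
\[
\sum_{l>m}|u_l(\vz)|\le k^C\big(Ca\max\{k/m,1\}\big)^m|g| .
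\]
For $l\le m$, the function $r^{d/2-1}u_l$ of $r=|\vx-\vq|$ solves \eqref{eq:ode}
with $k$ in place of $\kappa$. The coefficient is $O(m^2)$ for
$r\le(\rho+1)a$. For $(1-1/m)\rho a\le r\le\rho a$, Gronwall's inequality gives
\[
\|u_l(|\vz-\vq|,\cdot)\|\le Ce^{Cm\delta}
\big(\|u_l(r,\cdot)\|+\|r\partial_ru_l(r,\cdot)\|\big),
\]
where the norms are those of $L^2$ on the unit sphere. We average over $r$, and
recall that the supremum of a spherical harmonic of degree $l$ is at most
$C(1+l)^{1/2}$ times its $L^2$ norm. Summing over $l$, we obtain
\[
|u_g(\vz)|\le(km)^Ce^{Cm\delta}\|u_g\|_{H^1(\Omega)}
+k^C\big(Ca\max\{k/m,1\}\big)^m|g| .
\]
For (iii), take $m=2n\le k$. If $C_0$ is large, the last term is at most
$k^C\alpha_n^{1/2}|g|$. For (i) we have $\delta=0$, and we take
$m=\lceil k^{N+1}\rceil$. If $a_0$ is small, Lemma \ref{lem.A1} shows that the
last term is at most $\|u_g\|_{L^2(\Omega)}$. $\Box$

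\section{Proofs of Theorems \ref{thm.3} and \ref{thm.4}}
\label{ap:C}
Here $\psi_j$ is a multiple of $\cos jy$. Formula \eqref{eq:ug} extends $u_g$ to
the plane, as a function invariant under \eqref{eq:group}.

\begin{lemma}
\label{lem.C1}
Let $O$ be an open set with compact closure in $W$, and let $Q_0$ be a compact
set of points hidden by $O$. There are an absolute constant $C$ and a constant
$c=c(O,Q_0)>0$ such that, for large $k$ satisfying Assumption \ref{as.1},
\[
|u_g(\vz)|\le k^C\|u_g\|_{L^2(O)}+e^{-ck}|g|,\qquad
\forall\,\vz\in Q_0,\quad\forall\,g .
\]
\end{lemma}

\begin{proof}
Write $u_g=\sum_\omega c_\omega e^{ik\omega\cdot\vx}$, where $\omega$ runs over the
unit vectors $(\pm\beta_j,\pm j)/k$. Then $\sum|c_\omega|\le Ck|g|$. For a unit
vector $\theta=(\theta_x,\theta_y)$, put
\[
u^\theta(\vx)=\sum_\omega c_\omega\,e^{-k|\omega-\theta|^2}e^{ik\omega\cdot\vx}.
\]
The integral of $u^\theta$ over $\theta$ is $u_g$ times a constant of order
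$k^{-1/2}$. So it suffices to bound $u^\theta(\vz)$, uniformly in $\theta$.

For every real $t$, the multiplier
$\exp\big(-k|\omega-\theta|^2+ikt(|\omega|^2-1)/2\big)$, defined for
$\omega\in\RR^2$, maps $u_g$ to $u^\theta$. Its kernel is a Gaussian, and computing
it gives
\[
|u^\theta(\vx)|\le Ck\int_{\RR^2}
\exp\Big(-\frac{k|\vx+t\theta-\vx'|^2}{4+t^2}\Big)|u_g(\vx')|\,d\vx' .
\]
Consequently, if $\cB(\vx+t\theta,r)\subset\widetilde O$ for some $|t|\le T$, then
\begin{equation}
\label{eq:dir}
|u^\theta(\vx)|\le k^C\|u_g\|_{L^2(O)}+e^{-ck}|g|,\qquad c=c(r,T)>0 .
\end{equation}

We first treat the nearly vertical directions. Since $O$ contains a square,
there are an interval $I$ and $\eps>0$ such that \eqref{eq:dir} holds uniformly for
$\vx\in I\times\RR$ and $|\theta_x|\le\eps$. If $\beta_j\le\eps k$, take
$\theta=(\beta_j,j)/k$. Up to a numerical factor, the $j$th Fourier coefficient of
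$u^\theta(x,\cdot)$ is
\[
\beta_j^{-1/2}g_j\big(e^{i\beta_jx}+\varrho\,e^{-i\beta_jx}\big),\qquad0<\varrho\le1 .
\]
The bracket has modulus at least $|\cos\beta_jx|$, and
$\sup_{x\in I}|\cos\beta x|$ is bounded below uniformly in $\beta\ge0$. Hence these
coefficients $g_j$ satisfy a bound of the form \eqref{eq:dir}. If
$|\theta_x|\le\eps/2$, the remaining modes enter $u^\theta$ with weights at most
$e^{-k\eps^2/4}$. So \eqref{eq:dir} holds for such $\theta$ at every point of the
plane.

For $|\theta_x|\ge\eps/2$ and $\vz\in Q_0$, the line $\vz+\RR\theta$ meets the open
set $\widetilde O$. By compactness, \eqref{eq:dir} holds at $\vx=\vz$ with uniform
$r$ and $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}
Statement (i) follows from Lemma \ref{lem.C1} and \eqref{eq:C}.

Let $\vz$ be exposed. The set $\widetilde\Omega$ lies in a vertical strip, so the
nonvertical lines through $\vz$ that miss its closure form an open set. Choose one
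that also misses the other images of $\vz$, and let $\omega(\eta_0)$ be its
direction. Sum the beam $\Psi_k(\cdot-\vz)$ over the group \eqref{eq:group}. By
Poisson's summation formula, the result is a function $u_g$ with $|g|\le k^C$. By
Lemma \ref{lem.B1}, $\|u_g\|_{H^1(\Omega)}\le e^{-ck}$ and
$|u_g(\vz)|\ge c/k$. This proves (ii). For large $k$, the powers of $k$ in both
arguments do not depend on $\vz$.

For the last statement, let $\vq$ be a leftmost point of $\overline\Omega$, and take
a disk in $\Omega$ tangent to $\partial\Omega$ at $\vq$. Every nonvertical line that
is steep enough meets a vertical translate of this disk in $\widetilde\Omega$. The
remaining nonvertical directions form a compact set, and the lines through $\vq$
in these directions enter the open disk. The same then holds for all points near
$\vq$. So a neighborhood of $\vq$ is hidden. $\Box$

\subsection{Proof of Theorem \ref{thm.4}}
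Choose an open interval $I$, with closure in $(-L,0)$, to the right of $Q_0$. Put
$O_\eps=I\times(\eps,\pi-\eps)$. A nonvertical line that misses $\widetilde O_\eps$
stays, for $x\in I$, within $\eps$ of one of the lines $y\in\pi\mathbb Z$. Its slope
is then at most $2\eps/|I|$, so it misses $Q_0$ when $\eps$ is small. Thus $Q_0$ is
hidden by $O_{\eps_0}$ for some $\eps_0>0$. Let $c_4$ be the corresponding constant
$c$ in Lemma \ref{lem.C1}.

For each $x$, the function $u_g(x,\cdot)$ is a polynomial in $\cos y$ of degree at
most $k$. By Chebyshev's inequality, its supremum over $(0,\pi)$ exceeds its supremum
over $(\eps,\pi-\eps)$ by at most the factor
$(\sec\eps+\tan\eps)^k\le e^{2\eps k}$, for small $\eps$. By Nikolskii's inequality,
the latter supremum is at most $Ck$ times the $L^2(\eps,\pi-\eps)$ norm. Integrating
over $x\in I$, we find
\[
|g|\le Ck^{1/2}\|u_g\|_{L^2(I\times\cX)}\le
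Ck^{3/2}e^{2\eps k}\|u_g\|_{L^2(O_\eps)} .
\]
Take $\eps<\min\{\eps_0,c_4/2\}$ and $\Pi=\overline{O_\eps}$. Lemma \ref{lem.C1},
applied to $O_{\eps_0}\subset\Pi$, now gives
$|u_g(\vz)|\le k^C\|u_g\|_{L^2(\Pi)}$ on $Q_0$, with an absolute constant $C$. If
$\Omega\supset\Pi$, it follows that $\cC_0\le k^{2C}$ on $Q_0$, and \eqref{eq:C}
completes the proof. $\Box$

\end{document}
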